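\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Carath\'eodory metric without convexity]{The Carath\'eodory metric without convexity: differentiability, extremal measures and the $p$-Bergman limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
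\begin{abstract}
Let $D\Subset\C^n$ be any smooth strongly pseudoconvex domain. We prove that its Carath\'eodory metric and distance are of class $C^1$, and we give a formula for the rate at which the $p$-Bergman metric tends to the Carath\'eodory metric. For measures comparable to $\delta^\alpha dV$, the coefficient of $(\log p)/p$ is $n+1+\alpha$ minus an entropy dimension. Its lower and upper limits lie in $[(n+1)/2+\alpha,\,n+\alpha]$, and both endpoints occur. Complex geodesics, which need not exist, are replaced by the measures solving the dual extremal problem. Almost everywhere for such a measure, all extremal functions have the same finite angular derivative. The measure has dimension between $1$ and $n$, and there are domains on which it is never carried by an analytic curve.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $D\Subset\C^n$ is a strongly pseudoconvex domain with $C^\infty$ boundary, $\delta$ is the distance to $\partial D$, and $\mu$ is a probability measure with $d\mu\asymp\delta^\alpha dV$, $\alpha>-1$. For a jet $(x;v)$, with $x\in D$ and $v\ne0$, put
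\begin{gather*}
 E_p(x)=\sup_{\|f\|_{L^p(\mu)}\le1}|f(x)|,\qquad
 D_p(x;v)=\sup_{\|f\|_{L^p(\mu)}\le1,\ f(x)=0}|df_x(v)|,\\
 B_p=D_p/E_p,\qquad \gamma(x;v)=\sup_{\|f\|_\infty\le1}|df_x(v)|,
\end{gather*}
where $f$ is holomorphic on $D$. Thus $B_p$ is the $p$-Bergman metric and $\gamma$ the Carath\'eodory metric. Chen and Zhang~\cite{CZ} showed that $B_p\to\gamma$ as $p\to\infty$. Cho~\cite{Cho} asked what determines the speed, and studied
\[
 N_-=\liminf_{p\to\infty}\frac p{\log p}\log\frac{B_p(x;v)}{\gamma(x;v)},\qquad
 N_+=\limsup_{p\to\infty}\frac p{\log p}\log\frac{B_p(x;v)}{\gamma(x;v)} .
\]
For convex domains he proved $1+\alpha\le N_-\le N_+\le n+\alpha$. He computed the coefficient under a coercivity hypothesis, and found strongly pseudoconvex convex domains in $\C^2$ on which it equals $7/4+\alpha$.

Those results rest on the complex geodesic through the jet provided by Lempert's theorem~\cite{Lem}. Without convexity there may be no such disc, and the first difficulty is that little is known about $\gamma$ itself at interior points. It is locally Lipschitz~\cite{JP} and varies continuously with the domain~\cite{GK}, and its boundary asymptotics are classical~\cite{Gra}. But its extremal functions need not be unique and are not known to have any boundary regularity. We work instead with the dual problem, which exists on every domain.

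Fix a smooth defining function $\rho$, strictly plurisubharmonic near $\overline D$. The nonisotropic quasi-distance is
\[
 d(\zeta,z)=|\partial\rho_\zeta(z-\zeta)|+|z-\zeta|^2\qquad(\zeta\in\partial D,\ z\in\overline D),
\]
and $B(\zeta,r)\subset\partial D$ denotes its balls. For $d$ the boundary has dimension $n$, and a curve transverse to the complex tangent spaces has dimension $1$. Let $\mathcal Q_\eps$ be a Borel partition of $\partial D$ into cells with $B(\zeta^Q,c\eps)\subset Q\subset B(\zeta^Q,C\eps)$. The entropy of a probability measure $\sigma$ at scale $\eps$ is $H_\eps(\sigma)=-\sum_{Q\in\mathcal Q_\eps}\sigma(Q)\log\sigma(Q)$.

Write $A(D)=\mathcal O(D)\cap C(\overline D)$. A complex measure $k$ on $\partial D$ \emph{represents the jet} if $\int f\,dk=df_x(v)$ for all $f\in A(D)$ with $f(x)=0$. The least total variation $\|k\|$ of such a measure is $\gamma(x;v)$. Put
\[
 \mathcal H(\eps)=\sup\bigl\{H_\eps(|k|/\|k\|):\ k\text{ represents the jet},\ \|k\|\le(1+\eps)\gamma(x;v)\bigr\}.
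\]
Let $\underline{\mathfrak d}$ and $\overline{\mathfrak d}$ be the lower and upper limits of $\mathcal H(\eps)/\log(1/\eps)$ as $\eps\to0$. They do not involve $\mu$.

Entropy enters for the following reason. By duality $D_p$ is the least $L^{p/(p-1)}$ norm of a density representing the jet. To first order in $1/p$, the logarithm of this norm is the logarithm of the total mass plus $1/p$ times the relative entropy with respect to $\mu$. A good density should therefore have mass within $1/p$ of the minimum, live at depth $1/p$, and be as spread out as these constraints allow. A cell at that depth has $\mu$-measure about $p^{-(n+1+\alpha)}$.

\begin{maintheorem}[The entropy formula and the window]\label{thm:A}
Fix a jet, and put $\Theta(\eps)=(n+1+\alpha)\log(1/\eps)-\mathcal H(\eps)$.
\begin{enumerate}[(i)]
\item There are constants $C_0,C$ such that, for large $p$,
\[
 \Theta\Bigl(\frac{C_0\log p}p\Bigr)-C\le p\log\frac{B_p(x;v)}{\gamma(x;v)}\le\Theta\Bigl(\frac1p\Bigr)+C .
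\]
Hence $N_-=n+1+\alpha-\overline{\mathfrak d}$ and $N_+=n+1+\alpha-\underline{\mathfrak d}$.
\item One has $1\le\underline{\mathfrak d}\le\overline{\mathfrak d}\le(n+1)/2$, and
\[
 \Bigl(\frac{n+1}2+\alpha-o(1)\Bigr)\log p\le p\log\frac{B_p(x;v)}{\gamma(x;v)}\le(n+\alpha)\log p+C .
\]
\item In every dimension, both $(n+1)/2+\alpha$ and $n+\alpha$ occur as the value of $N_-=N_+$.
\end{enumerate}
\end{maintheorem}

For $n\ge2$ the lower bound improves that of \cite{Cho} even when $D$ is convex. It shows that the value $1+\alpha$, whose attainment is left open there, does not occur on smooth strongly pseudoconvex domains. Cho's value $7/4+\alpha$ corresponds to entropy dimension $5/4$.

The same dual measures control the variation of $\gamma$. We normalize the Carath\'eodory distance by $c_\Delta(0,r)=\operatorname{arctanh}r$, where $\Delta$ is the unit disc.

\begin{maintheorem}[Differentiability]\label{thm:B}
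The metric $\gamma$ is of class $C^1$ on $D\times(\C^n\setminus\{0\})$, and the distance $c_D$ is of class $C^1$ off the diagonal of $D\times D$. In general $\gamma$ is not of class $C^2$, even for a real-algebraic boundary in $\C^2$.
\end{maintheorem}

Differentiability was known for plane domains, through the work of Ahlfors, Garabedian and Suita~\cite{Ahl,Gar,Sui}, and in the setting of Lempert's theory~\cite{Lem,JP}, where $\gamma$ is the Kobayashi metric. To our knowledge nothing beyond the Lipschitz bound was known for general strongly pseudoconvex domains.

Both theorems follow from a description of the dual solutions, which applies to all finite interpolation problems. An \emph{interior functional} is a functional $\Lambda f=\int f\,d\lambda$, where $\lambda$ is a complex measure with compact support in $D$. Examples are $f\mapsto df_x(v)$ and $f\mapsto f(x)-f(y)$. Let $\|\Lambda\|$ be its norm on $H^\infty(D)$. A function $u$ is \emph{extremal} if $\|u\|_\infty\le1$ and $\Lambda u=\|\Lambda\|$. A measure $k$ on $\partial D$ \emph{represents} $\Lambda$ if $\int f\,dk=\Lambda f$ on $A(D)$, and it is \emph{extremal} if also $\|k\|=\|\Lambda\|$.

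For $\zeta\in\partial D$ let $X(\zeta)$ be the vector with $\partial\rho(X)=1$ that is orthogonal to $\ker\partial\rho_\zeta$ for the Levi form of $\rho$, and put $\zeta_t=\zeta-tX(\zeta)$. For holomorphic $u:D\to\Delta$ the \emph{angular derivative} is
\[
 a_u(\zeta)=\liminf_{t\downarrow0}\frac{1-|u(\zeta_t)|}t .
\]
Where it is finite, $u^*(\zeta)=\lim_{t\downarrow0}u(\zeta_t)$ exists and is unimodular.

\begin{maintheorem}[Extremal measures]\label{thm:C}
Let $\Lambda$ be an interior functional with $|\Lambda1|<\|\Lambda\|$. Extremal functions and measures exist. Let $u$ and $k$ be any of them, and put $\sigma=|k|$.
\begin{enumerate}[(i)]
\item $a_u\in L^1(\sigma)$ and $u^*k=\sigma$.
\item $\sigma(B(\zeta,r))\le Cr$. Moreover $\sigma$ is carried by a set whose Hausdorff dimension is at most $(n+1)/2$ for $d$ and at most $n$ for the Euclidean distance.
\item Up to $\sigma$-null sets, $a_u$ is the same for all extremal functions $u$. For every vector field $Y$ with holomorphic polynomial coefficients,
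\begin{equation}\label{eq:variation}
 \Lambda(Yu)=\int a_u\,\partial\rho(Y)\,d\sigma .
\end{equation}
\end{enumerate}
\end{maintheorem}

For $n=1$ the Garabedian function gives an absolutely continuous extremal measure. For $n\ge2$ all extremal measures are singular, by (ii). The bounds in (ii) are sharp (Example~\ref{ex:window}). On a convex domain a geodesic carries an extremal measure for the jet, but in general not even an analytic curve of higher genus will do (Proposition~\ref{prop:wermer}). Amar and Thomas~\cite{AT} used extremal measures to show that the maximum modulus set of a minimal interpolant is large. Upper bounds on maximum modulus sets are known for functions regular up to the boundary; see~\cite{DS}. Here no such regularity is available, and the substitute is the following estimate.

\begin{maintheorem}[Integral means]\label{thm:D}
Let $u:D\to\Delta$ be holomorphic. If $s,\beta>0$ and $s(s+1)<\beta(\beta+n)$, then
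\[
 \int_D(1-|u|^2)^{-s}\,\delta^{\beta-1}\,dV<\infty .
\]
The set $\{a_u<\infty\}$ has Hausdorff dimension at most $(n+1)/2$ for $d$.
\end{maintheorem}

The basic tool replaces the dilations of a convex domain. The map $z\mapsto z-tX(z)$ is not holomorphic, but its distortion in the invariant metric is $O(t)$, as for the contact flows of Kor\'anyi and Reimann~\cite{KR}. The resulting $\dbar$-error has size $t\log(1/t)$ for a general bounded function. Tested against an extremal measure, the error for an extremal function is controlled by the quantity being estimated, and the logarithm disappears. Theorem~\ref{thm:D} comes from a differential inequality, in the manner of the integral means estimates for conformal maps~\cite[Chapter~8]{Pom}. For Theorem~\ref{thm:B}, we show that a set on which two extremal functions have different angular derivatives is complex tangential. Such sets are null, by a variant of Rudin's argument~\cite{Rud}.

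Section~\ref{sec:inward} contains the basic estimate, and Section~\ref{sec:means} proves Theorem~\ref{thm:D}. Sections~\ref{sec:measures} and~\ref{sec:diff} prove Theorem~\ref{thm:C} and the positive part of Theorem~\ref{thm:B}. Section~\ref{sec:rate} proves Theorem~\ref{thm:A}(i) and~(ii), and Section~\ref{sec:examples} gives the examples. Constants never depend on $p$, on the scales $\eps,t,r$, or on the boundary point.

\section{Preliminaries}

\subsection{Invariant geometry}
We use the following standard facts. On $\partial D$, $d$ is a quasi-distance whose balls have area $\asymp r^n$. So at most $C(R/\eps)^n$ cells of $\mathcal Q_\eps$ meet a ball of radius $R\ge\eps$. Also $\delta(z)\le Cd(\zeta,z)$. The box $\{z\in D:d(\zeta,z)<r\}$ has volume at most $Cr^{n+1}$ and $\mu$-measure at most $Cr^{n+1+\alpha}$.

Put $\psi=-\log(-\rho)$ and $\omega=i\partial\dbar\psi$. For a vector $Z$ and a $(0,1)$-form $\phi$,
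\begin{equation}\label{eq:norms}
 |Z|_\omega^2=\sum\psi_{j\bar l}Z_j\bar Z_l\asymp\frac{|Z|^2}\delta+\frac{|\partial\rho(Z)|^2}{\delta^2},\qquad
 |\phi|_\omega\asymp\delta|\phi|+\delta^{1/2}|\dbar\rho\wedge\phi| .
\end{equation}
Let $P_z=\{z+Z:|Z|_{\omega,z}<c_0\}$, with $c_0$ so small that $|\rho-\rho(z)|\le|\rho(z)|/4$ on the doubled ellipsoid. Its volume is $\asymp\delta(z)^{n+1}$. If one point $\zeta$ is chosen in each cell of $\mathcal Q_\eps$, the ellipsoids $P_{\zeta_\eps}$ have bounded overlap.

Put $D^\eps=\{\rho<-\eps\}$ for $\eps\ge0$. For holomorphic $f:D^\eps\to\Delta$ write $U_f=1-|f|^2$. The Schwarz--Pick lemma and Cauchy's estimates on these ellipsoids give, on $\{\rho\le-\frac32\eps\}$,
\begin{equation}\label{eq:schwarz}
 |df|_\omega\le CU_f,\qquad |d^2f(Z,Z')|\le CU_f\,|Z|_\omega|Z'|_\omega .
\end{equation}
Call a positive function $W$ on $\{\rho\le-\frac32\eps\}$ \emph{tame} if $|d\log W|_\omega\le C_1$. Here $C_1=C_1(D)$ is fixed so that all the functions $U_f$ and $U_f/|\rho|$ are tame.

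\subsection{The transverse field}
Fix a compact set $K\subset D$, a point $x_0\in K$, and a neighborhood $K'\Subset D$ of $K$. Extend $X$ smoothly to $\overline D$ so that $X=0$ on $K'$ and, near $\partial D$,
\[
 \sum_j\rho_jX^j=1,\qquad\sum_j\rho_{j\bar l}X^j=\kappa\rho_{\bar l}
\]
for a function $\kappa$. This is the field of Lee and Melrose~\cite{LM}. Differentiating the first equation gives $\sum_j\rho_j\partial_{\bar l}X^j=-\kappa\rho_{\bar l}$. So the vector $\bar ZX=\sum_l\bar Z_l\partial_{\bar l}X$ satisfies, on $\overline D$,
\begin{equation}\label{eq:contact}
 |\partial\rho(\bar ZX)|\le C\bigl(|\partial\rho(Z)|+\delta|Z|\bigr).
\end{equation}

Write $z_\tau=z-\tau X(z)$ for $\tau\in\C$. Near $\partial D$ we have $\rho(z_\tau)=\rho(z)-2\Re\tau+O(|\tau|^2)$. We can therefore fix a small $t_0>0$ such that
\[
 \rho(z_t)\le-\tfrac32t,\qquad\delta(z_t)\asymp\delta(z)+t\qquad(z\in\overline D,\ 0<t\le t_0),
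\]
and $\delta(\zeta_\tau)\asymp\Re\tau$ with $\zeta_\tau\in D$, for $\zeta\in\partial D$ and $\tau$ in the disc $\Omega=\{|\tau-t_0|<t_0\}$.

There is an integer $m=m(D)$ such that every tame $W$ satisfies
\begin{equation}\label{eq:harnack}
 W(z)\le C_A\bigl(r/\delta(z)\bigr)^mW(\zeta_r)\qquad
 \bigl(\eps\le r\le t_0,\ d(\zeta,z)\le Ar,\ \rho(z)\le-\tfrac32\eps\bigr).
\end{equation}
Indeed, move $z$ and $\zeta_r$ along the gradient lines of $-\rho$ to a depth that is a large multiple of $r$, or into a fixed compact set, and join them there. This path has $\omega$-length at most $C\log^+(r/\delta(z))+C_A$.

Let $u:D\to\Delta$ be holomorphic with $a=a_u(\zeta)<\infty$. The Julia--Carath\'eodory theorem and Julia's lemma for $\tau\mapsto u(\zeta_\tau)$ on $\Omega$ give $a>0$ and
\begin{equation}\label{eq:julia}
 \frac{u(\zeta_t)}{u^*(\zeta)}=1-at+o(t),\qquad
 du_{\zeta_t}(X(\zeta))\to a\,u^*(\zeta),\qquad
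 U_u(\zeta_t)\le Cat\quad(0<t\le t_0).
\end{equation}

\subsection{Scaling}\label{sec:scaling}
For $\zeta\in\partial D$ let
\[
 L(\zeta,z)=-\sum\rho_j(\zeta)(z_j-\zeta_j)-\tfrac12\sum\rho_{jl}(\zeta)(z_j-\zeta_j)(z_l-\zeta_l).
\]
By Taylor's formula there is $r_0>0$ such that $\Re L\ge0$ and $|L|\asymp d(\zeta,z)$ for $z\in\overline D$ with $|z-\zeta|<r_0$. We take $r_0<\operatorname{dist}(K',\partial D)$.

The \emph{scaled coordinates at $(\zeta,r)$} are $y_0=L(\zeta,z)/r$ and $y'=r^{-1/2}\Pi(z-\zeta)$. Here $\Pi$ is the projection onto $\ker\partial\rho_\zeta$ along $X(\zeta)$, written in a basis orthonormal for the Levi form. As $r\to0$, uniformly in $\zeta$,
\[
 -\rho/r\longrightarrow\varrho(y)=2\Re y_0-|y'|^2
\]
locally uniformly with all derivatives. If $\zeta'\in\partial D$ and $d(\zeta,\zeta')\le r$, the coordinates of $\zeta'$ are bounded, and those of $\zeta'_{r\tau}$ differ from them by $(\tau,0)+o(1)$. The limit domain $S=\{\varrho>0\}$ is biholomorphic to the ball. For holomorphic $g$ on $S$ with $\Re g>0$, the Schwarz--Pick inequality reads
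\begin{equation}\label{eq:siegel}
 \frac{|g(y)+\overline{g(q)}|^2}{4\Re g(y)\,\Re g(q)}\le
 \frac{|y_0+\bar q_0-\langle y',q'\rangle|^2}{\varrho(y)\varrho(q)} .
\end{equation}

\subsection{The weighted solution operator}
We use the Henkin--Ramirez operators with weights of Berndtsson and Andersson~\cite{BA}. For each large integer $\ell$ there is an operator $T$ with the following properties. If $\phi$ is a $\dbar$-closed $(0,1)$-form, smooth on $\overline D$, then $T\phi\in C(\overline D)$, $\dbar T\phi=\phi$, and
\begin{align}
 |T\phi(\zeta)|&\le C\int_D\frac{\delta^\ell|\phi|+\delta^{\ell-1}|w-\zeta|\,|\dbar\rho\wedge\phi|}{d(\zeta,w)^{n+\ell}}\,dV(w)&&(\zeta\in\partial D),\label{eq:BA1}\\
 |T\phi(z)|&\le C\int_D\delta^{\ell-1}|w-z|^{1-2n}|\phi|\,dV(w)&&(z\in K).\label{eq:BA2}
\end{align}
We recall how \eqref{eq:BA1} is read off from the kernel. The estimates do not depend on the choice of $\rho$. For a suitable choice there is a support function $\Phi(w,z)=-\rho(w)+\sum h_j(w,z)(w_j-z_j)$, with $h_j$ smooth and holomorphic in $z$, $h_j(w,w)=\rho_j(w)$, and $2\Re\Phi\ge-\rho(w)-\rho(z)+c|w-z|^2$; see~\cite{For}. With the weight $(-\rho/\Phi)^\ell$, the kernel at $\zeta\in\partial D$ is a constant times
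\[
 \Bigl(\frac{-\rho(w)}{\Phi(w,\zeta)}\Bigr)^{\ell+n-1}\frac{h^*\wedge\bigl(\dbar_w(h/\rho)\bigr)^{n-1}}{\Phi(\zeta,w)},\qquad
 h=\sum h_j(w,\zeta)\,dw_j,\quad h^*=\sum h_j(\zeta,w)\,dw_j .
\]
Now $|\Phi(w,\zeta)|\asymp|\Phi(\zeta,w)|\asymp d(\zeta,w)$. The one term of the power that contains $\rho^{-n}$ has the factor $\dbar\rho\wedge h^*\wedge h$, and $h^*\wedge h=O(|w-\zeta|)$. This gives \eqref{eq:BA1}.

Take $\ell=m+2$. By \eqref{eq:norms}, if $\phi=0$ on $K'$, then
\begin{equation}\label{eq:T}
 |T\phi(\zeta)|\le C\int_D\Bigl(\frac{\delta(w)}{d(\zeta,w)}\Bigr)^m\frac{|\phi|_\omega\,dV(w)}{d(\zeta,w)^{n+1}},\qquad
 \sup_K|T\phi|\le C\int_D\delta^m|\phi|_\omega\,dV .
\end{equation}

\section{Moving a measure into the domain}\label{sec:inward}
In this section $\Lambda f=\int f\,d\lambda$ with $\operatorname{supp}\lambda\subset K$, and $k$ is any measure representing $\Lambda$. The constants depend only on $D$, $K$ and an upper bound for $\|\lambda\|$ and $\|k\|$. For $0<t\le t_0$ put $\mathcal D_t=\{2^jt:j\ge0,\ 2^jt\le t_0\}$ and
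\[
 \Sigma_t(W)=W(x_0)+\sum_{r\in\mathcal D_t}\int W(\zeta_r)\,d|k|(\zeta).
\]

\begin{lemma}[Almost holomorphic test functions]\label{lem:test}
Let $f\in C^\infty(\overline D)$ be holomorphic on $K'$.
\begin{enumerate}[(a)]
\item $|\int f\,dk-\Lambda f|\le C\sup|\dbar f|$.
\item Let $0\le\eps\le t$ and let $W$ be tame on $\{\rho\le-\frac32\eps\}$. If $|\dbar f(w)|_\omega\le(\delta(w)/\delta(w_t))^{1/2}\,W(w_t)$ on $D$, then $|\int f\,dk-\Lambda f|\le C\Sigma_t(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\phi=\dbar f$. Since $f-T\phi\in A(D)$,
\[
 \int f\,dk-\Lambda f=\int T\phi\,dk-\int T\phi\,d\lambda .
\]
Split the first integral in \eqref{eq:T} into dyadic shells $d(\zeta,w)\asymp r$, each of volume at most $Cr^{n+1}$. In (a) we have $|\phi|_\omega\le C\delta^{1/2}\sup|\phi|$, so a shell contributes at most $Cr^{1/2}\sup|\phi|$, and $T\phi$ is bounded as claimed.

In (b), on a shell with $r\le t$ we have $W(w_t)\le CW(\zeta_t)$ by \eqref{eq:harnack}, and $\delta(w)/\delta(w_t)\le Cr/t$. These shells together contribute at most $CW(\zeta_t)$. On the shell with $r\in\mathcal D_t$, \eqref{eq:harnack} gives $(\delta(w)/r)^mW(w_t)\le CW(\zeta_r)$, so it contributes at most $CW(\zeta_r)$. The region $d\ge t_0$ is treated with the largest element of $\mathcal D_t$. Finally $\delta(w)^mW(w_t)\le CW(x_0)$, which bounds $T\phi$ on $K$.
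\end{proof}

\begin{lemma}[Inward displacement]\label{lem:inward}
Let $0\le\eps\le t$. Let $g$ be holomorphic on $D^\eps$, with $|dg|_\omega\le W$ on $\{\rho\le-\frac32\eps\}$ for a tame $W$. Then
\[
 \Bigl|\int g(\zeta_t)\,dk(\zeta)-\Lambda g\Bigr|\le Ct\,\Sigma_t(W).
\]
\end{lemma}
\begin{proof}
The function $f(w)=g(w_t)$ equals $g$ on $K'$, and $\dbar f(\bar Z)=-t\,dg_{w_t}(\bar ZX)$. Suppose $|Z|_{\omega,w}=1$ and write $\delta=\delta(w)$. By \eqref{eq:norms} and \eqref{eq:contact}, $|\bar ZX|\le C\delta^{1/2}$ and $|\partial\rho_{w_t}(\bar ZX)|\le C(\delta+t\delta^{1/2})$. As $\delta(w_t)\asymp\delta+t$, it follows that
\begin{equation}\label{eq:distortion}
 |\bar ZX|_{\omega,w_t}\le C\bigl(\delta(w)/\delta(w_t)\bigr)^{1/2}|Z|_{\omega,w}.
\end{equation}
Apply Lemma~\ref{lem:test}(b) with the weight $CtW$.
\end{proof}

\begin{proposition}[Almost extremal pairs]\label{prop:pairs}
Let $f:D^\eps\to\Delta$ be holomorphic, and put $\eta=\max\{\|k\|-\Re\Lambda f,\,0\}$. For $0<t\le t_0$ with $t\ge\eps$,
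\[
 \Bigl|\int f(\zeta_t)\,dk-\Lambda f\Bigr|\le Ct\Bigl(1+\eta\log\frac1t\Bigr),\qquad
 \int U_f(\zeta_t)\,d|k|\le C(\eta+t).
\]
\end{proposition}
\begin{proof}
Call the two left sides $e(t)$ and $A(t)$. Lemma~\ref{lem:inward} with $W=CU_f$, and the inequality $U_f\le2(1-|f|)$, give
\[
 e(t)\le Ct\Bigl(1+\sum_{r\in\mathcal D_t}A(r)\Bigr),\qquad
 A(t)\le2\Bigl(\|k\|-\Re\int f(\zeta_t)\,dk\Bigr)\le2\eta+2e(t).
\]
Since $A\le\|k\|$, the first inequality yields $e(t)\le Ct\log(1/t)$. The second then yields $A(r)\le2\eta+Cr\log(1/r)$. The terms $r\log(1/r)$ have a bounded sum over $\mathcal D_t$. Returning to the first inequality proves the bound for $e$, and the bound for $A$ follows.
\end{proof}

\begin{corollary}[Lipschitz stability]\label{cor:stable}
For every interior functional and small $\eps\ge0$,
\[
 \|\Lambda\|_{H^\infty(D^\eps)}\le\|\Lambda\|_{A(D)}+C\eps .
\]
In particular the norms of $\Lambda$ on $A(D)$ and $H^\infty(D)$ agree, and extremal measures exist.
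\end{corollary}
\begin{proof}
By the Hahn--Banach theorem, $\Lambda$ is represented by some $k$ with $\|k\|=\|\Lambda\|_{A(D)}$. If $f:D^\eps\to\Delta$ and $\Re\Lambda f\ge\|k\|$, then $\eta=0$, so $\Re\Lambda f\le\|k\|+Ct$ for all $t>\eps$ up to $t_0$.
\end{proof}

\section{Integral means}\label{sec:means}
We first need the sharp form of \eqref{eq:schwarz} at the boundary, a version of Graham's estimate~\cite{Gra}.

\begin{lemma}\label{lem:sharp}
For every holomorphic $u:D\to\Delta$, $\limsup_{z\to\partial D}|du|_\omega/U_u\le1$.
\end{lemma}
\begin{proof}
Otherwise the quotient exceeds some $b>1$ at points $(\zeta^j)_{r_j}$ with $\zeta^j\in\partial D$ and $r_j\to0$. Compose $u$ with disc automorphisms so that it vanishes at these points; this does not change the quotient. In the scaled coordinates at $(\zeta^j,r_j)$, a subsequence converges to a map $S\to\Delta$ vanishing at $(1,0)$. Its differential there has norm at least $b$ for the metric $-i\partial\dbar\log\varrho$. The Cayley transform carries this metric to $-i\partial\dbar\log(1-|z|^2)$ on the ball, and Schwarz's lemma is contradicted.
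\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\Box=\sum\psi^{j\bar l}\partial_j\partial_{\bar l}$, a constant multiple of the Laplacian of the K\"ahler metric $\omega$. Then $\Box\psi=n$, $|\partial\psi|_\omega\to1$ at $\partial D$, and $\omega^n\asymp\delta^{-n-1}dV$. Write $U=U_u$, and put $q=|du|_\omega^2/U^2$, $b=n+\beta$, $F=U^{-s}$ and $G=e^{-b\psi}=(-\rho)^b$. Direct differentiation gives
\[
 0\le\Box F=s(1+s|u|^2)\,qF\le s(s+1)\,qF,\qquad
 \Box G=\bigl(b^2|\partial\psi|_\omega^2-bn\bigr)G .
\]
For small $\eps$, the function $G-\eps^b$ is positive on $D^\eps$ and vanishes on its smooth boundary. Green's formula therefore gives
\[
 \int_{D^\eps}F\,\Box G\,\omega^n\le\int_{D^\eps}(G-\eps^b)\,\Box F\,\omega^n\le\int_{D^\eps}G\,\Box F\,\omega^n .
\]
Consequently
\[
 \int_{D^\eps}\bigl(b^2|\partial\psi|^2_\omega-bn-s(s+1)q\bigr)FG\,\omega^n\le0 .
\]
By Lemma~\ref{lem:sharp}, the lower limit of the bracket at $\partial D$ is at least $\beta(\beta+n)-s(s+1)>0$. So the bracket exceeds a positive constant outside a compact set. Letting $\eps\to0$ gives $\int FG\,\omega^n<\infty$, which is the first assertion.

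Fix $\theta>0$ and take $\beta=s-\frac{n-1}2+\theta$. Then
\[
 \beta(\beta+n)=(s+\tfrac12+\theta)^2-\tfrac{n^2}4>s(s+1)
\]
and $\beta\ge1$ once $s$ is large. For such an $s$ and any fixed $c>0$ we obtain
\begin{equation}\label{eq:volume}
 \int_{\{\delta\ge c\eps\}}(\eps/U)^s\,dV\le C\eps^{s+1-\beta}=C\eps^{(n+1)/2-\theta}.
\end{equation}
Put $U_Q=\inf_{\zeta\in Q}U(\zeta_\eps)$. The function $U$ is comparable to $U_Q$ on the ellipsoid $P_{\zeta_\eps}$, $\zeta=\zeta^Q$. These ellipsoids have volume $\asymp\eps^{n+1}$ and bounded overlap, so
\begin{equation}\label{eq:cells}
 \sum_{Q\in\mathcal Q_\eps}(\eps/U_Q)^s\le C\eps^{-(n+1)/2-\theta}.
\end{equation}
By \eqref{eq:julia}, the set $\{a_u\le M\}$ meets at most $CM^s\eps^{-(n+1)/2-\theta}$ cells. As $\theta$ and $M$ are arbitrary, the dimension bound follows.
\end{proof}

\section{The dimension of extremal measures}\label{sec:measures}
In this section and the next, $\Lambda,u,k,\sigma$ are as in Theorem~\ref{thm:C}, normalized by $\|\Lambda\|=1$, and $U=U_u$. Extremal functions exist by Montel's theorem. They map $D$ into $\Delta$, because $|\Lambda1|<1$. Proposition~\ref{prop:pairs} with $\eps=\eta=0$ gives
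\begin{equation}\label{eq:first-order}
 \Bigl|1-\int u(\zeta_t)\,dk\Bigr|\le Ct,\qquad\int U(\zeta_t)\,d\sigma\le Ct .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Fatou's lemma and \eqref{eq:first-order} give $a_u\in L^1(\sigma)$. So $u^*$ exists $\sigma$-almost everywhere and $\int u^*dk=1=\|k\|$. Hence $u^*k=\sigma$.
\end{proof}

For $g\in A(D)$, apply Lemma~\ref{lem:inward} to $gu$ with a constant weight and let $t\to0$. This gives $\int g\,d\sigma=\Lambda(gu)$. Thus $\sigma$ represents the interior functional defined by $u\lambda$. By Lemma~\ref{lem:test}(a),
\begin{equation}\label{eq:local}
 \Bigl|\int f\,d\sigma\Bigr|\le C\sup|\dbar f|\qquad\bigl(f\in C^\infty(\overline D),\ f=0\text{ on }K'\bigr).
\end{equation}

The Euclidean dimension bound requires a second-order version of \eqref{eq:first-order} in tangential directions. The map $\tau(\xi)=\xi/(1+\xi/2t_0)$ sends the right half-plane onto $\Omega$.

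\begin{lemma}[Tangential displacement]\label{lem:tangential}
For small $t>0$,
\[
 \int\frac1{2t}\int_{-t}^tU\bigl(\zeta_{\tau(t^2+iy)}\bigr)\,dy\,d\sigma(\zeta)\le Ct^2\log\frac1t .
\]
\end{lemma}
\begin{proof}
The function $h(\tau)=1-\Re\int u(\zeta_\tau)\,dk$ is bounded, positive and harmonic on $\Omega$, and $\int U(\zeta_\tau)\,d\sigma\le2h(\tau)$. Consider $f(w)=u(w_{2t})-2u(w_t)$, which equals $-u$ on $K'$. We have
\[
 \dbar f(\bar Z)=2t\int_t^{2t}d^2u_{w_r}(X,\bar ZX)\,dr,\qquad |X(w)|_{\omega,w_r}\le C/\delta(w_t).
\]
By \eqref{eq:schwarz} and \eqref{eq:distortion}, Lemma~\ref{lem:test}(b) applies with $W=Ct^2U/|\rho|$. Together with \eqref{eq:first-order} it gives
\begin{equation}\label{eq:second-order}
 |h(2t)-2h(t)|\le Ct^2\log(1/t).
\end{equation}

Write $\tilde h(\xi)=h(\tau(\xi))$ as the Poisson integral of a bounded function $\varphi\ge0$ on the imaginary axis. As $t\downarrow0$, the quotient $\tilde h(t)/t$ increases to $A=\frac1\pi\int\varphi(y)y^{-2}dy$, which is finite by \eqref{eq:first-order}. Summing \eqref{eq:second-order} over the scales $2^{-j}t$ gives $h(t)=At+O(t^2\log(1/t))$, and the same holds for $\tilde h$. Therefore
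\[
 \frac1{2\pi t^2}\int_{-t}^t\varphi\,dy\le\frac1\pi\int\frac{t^2\varphi(y)\,dy}{y^2(t^2+y^2)}=A-\frac{\tilde h(t)}t\le Ct\log\frac1t .
\]
Splitting the Poisson integral at $|y|=2t$, we conclude that
\[
 \int_{-t}^t\tilde h(t^2+iy)\,dy\le\int_{-2t}^{2t}\varphi\,dy+8At^3\le Ct^3\log(1/t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Let $\chi\ge0$ be a cutoff function supported in $\{|z-\zeta|<r_0\}$ and equal to $1$ on the ball of half the radius. The function $f=\chi\,r/(r+L(\zeta,\cdot))$ has $\Re f\ge0$ on $\overline D$, $\Re f\ge c$ on $B(\zeta,r)$ for small $r$, and $|\dbar f|\le Cr$. So \eqref{eq:local} gives $\sigma(B(\zeta,r))\le Cr$. The bound on the $d$-dimension follows from (i) and Theorem~\ref{thm:D}.

For the Euclidean dimension put $t=2^{-j}$. Let $S_J$ be the set of $\zeta$ for which the inner average in Lemma~\ref{lem:tangential} is at most $j^3t^2$ for all $j\ge J$. By the Borel--Cantelli lemma, $\bigcup_JS_J$ carries $\sigma$.

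Fix $\zeta\in S_J$ and a large $j$. For $|y|\le t$ the point $z(y)=\zeta_{\tau(t^2+iy)}$ has depth $\asymp t^2$ and lies within distance $Ct$ of $\zeta$. For at least half of these $y$ we have $U(z(y))\le2j^3t^2$. On $P_{z(y)}$, the function $\partial\rho_\zeta(\zeta-\cdot)$ equals $\tau(t^2+iy)+O(t^2)$. We can therefore choose at least $c/t$ of these values of $y$ for which the ellipsoids are disjoint. Each ellipsoid has volume $\asymp t^{2n+2}$, and $U\le Cj^3t^2$ on it.

Thus a Euclidean ball of radius $Ct$ about $\zeta$ contributes at least $cj^{-3s}t^{2n+1}$ to the integral \eqref{eq:volume} with $\eps=t^2$. The whole integral is at most $Ct^{n+1-2\theta}$. So there are at most $Cj^{3s}t^{-n-2\theta}$ disjoint such balls centered in $S_J$. Since $\theta$ is arbitrary, $S_J$ has Euclidean dimension at most $n$. The set $\{a_u<\infty\}\cap\bigcup_JS_J$ satisfies both bounds.
\end{proof}

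\section{Differentiability of the Carath\'eodory metric}\label{sec:diff}
The first lemma says that, on a set of points with finite angular derivative, the boundary values vary to leading order only in the direction transverse to the complex tangent space.

\begin{lemma}[Two-point formula]\label{lem:two-point}
Let $f:D\to\Delta$ be holomorphic and let $E\subset\{a_f<\infty\}$ be compact. Suppose that $a_f$ is continuous on $E$ and that the expansion of $f(\zeta_t)$ in \eqref{eq:julia} is uniform on $E$. Then, uniformly for $\zeta,\zeta'\in E$ as $d(\zeta,\zeta')\to0$,
\[
 f^*(\zeta')/f^*(\zeta)=1-i\,a_f(\zeta)\Im L(\zeta,\zeta')+o(d(\zeta,\zeta')).
\]
\end{lemma}
\begin{proof}
Take a sequence of pairs with $r=d(\zeta,\zeta')\to0$; we omit the index and pass to subsequences freely. We may assume that $a_f(\zeta)$ and $a_f(\zeta')$ tend to $a>0$. In the scaled coordinates at $(\zeta,r)$, we may also assume that $\zeta'\to q\in\partial S$. Thus $L(\zeta,\zeta')/r\to q_0$.

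The functions $(1-f/f^*(\zeta))/r$ have positive real part, and their values at $\zeta_{rt}$ tend to $at$ for $t>0$. So they converge to a holomorphic $g$ on $S$ with $\Re g>0$ and $g(\tau,0)=a\tau$ for $\Re\tau>0$. Put $e=f^*(\zeta')/f^*(\zeta)$. At the points $\zeta'_{rt}$, which tend to $(q_0+t,q')$, the same functions equal
\[
 (1-e)/r+e\,(at+o(1)).
\]
Hence $(1-e)/r$ is bounded. As $|e|=1$, it tends to an imaginary number $ib$, and $g(q_0+t,q')=ib+at$.

Apply \eqref{eq:siegel} to the points $(\tau,0)$ and $(q_0+t,q')$, at which $\varrho$ equals $2\Re\tau$ and $2t$. The result is $|\tau+t-ib/a|\le|\tau+t+\bar q_0|$. Letting $t\to0$ and $\tau\to iy$ gives
\[
 (y-b/a)^2\le(y-\Im q_0)^2+(\Re q_0)^2\qquad\text{for all }y\in\R .
\]
This forces $b=a\Im q_0$, which is the assertion.
\end{proof}

\begin{lemma}[Complex tangential sets are null]\label{lem:null}
Let $E\subset\partial D$ be compact. If $\Im L(\zeta,\zeta')=o(d(\zeta,\zeta'))$ uniformly on $E$, then $\sigma(E)=0$.
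\end{lemma}
\begin{proof}
Cutting $E$ into small pieces, we may assume that it has diameter less than $r_0/4$ and that $|\arg L(\zeta,\zeta')|\le\pi/(3n+3)$ for distinct $\zeta,\zeta'\in E$. Suppose $\sigma(E)>0$. For $z\in\overline D$ within distance $r_0/2$ of $E$, put
\[
 G_r(\zeta,z)=\Bigl(1+\frac{L(\zeta,z)}r\Bigr)^{-n-1},\qquad
 m_r(\zeta)=\int_E|G_r(\zeta,\cdot)|\,d\sigma,\qquad
 g_r(z)=\int_E\frac{G_r(\zeta,z)}{m_r(\zeta)}\,d\sigma(\zeta).
\]
The function $g_r$ is holomorphic, and $|G_r|\asymp(1+d/r)^{-n-1}$. If $\zeta\in E\cap Q$ with $Q\in\mathcal Q_r$, then $m_r(\zeta)\ge c\,\sigma(E\cap Q)$. Hence $\int_{E\cap Q}d\sigma/m_r\le C$ for every cell.

Summing over cells, we see that $|g_r|\le C$ on $\partial D$, and that $g_r=O(r)$ at any fixed distance from $E$. Let $\chi$ be a cutoff function equal to $1$ near $E$ and supported within distance $r_0/2$ of $E$. Then $\sup|\dbar(\chi g_r)|=O(r)$, so $\int\chi g_r\,d\sigma\to0$ by \eqref{eq:local}. The integral over $\partial D\setminus E$ tends to $0$ by dominated convergence. But $\Re G_r\ge\frac12|G_r|$ on $E\times E$, and Fubini's theorem gives $\Re\int_Eg_r\,d\sigma\ge\frac12\sigma(E)$. This is a contradiction.
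\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
Let $u_1,u_2$ be extremal. By (i), $u_1^*=u_2^*$ almost everywhere. Suppose that $a_{u_1}\ne a_{u_2}$ on a set of positive measure. The theorems of Lusin and Egorov give a compact set $E$ with $\sigma(E)>0$ on which $u_1^*=u_2^*$, $|a_{u_1}-a_{u_2}|\ge c>0$, and Lemma~\ref{lem:two-point} applies to both functions. Subtracting the two formulas gives $\Im L=o(d)$ on $E$. This contradicts Lemma~\ref{lem:null}.

By \eqref{eq:schwarz}, $|d(Yu)|_\omega\le CU/|\rho|$. Lemma~\ref{lem:inward} and \eqref{eq:first-order} therefore give
\[
 \Lambda(Yu)=\int(Yu)(\zeta_t)\,dk+O(t\log(1/t)).
\]
Write $Y(\zeta_t)=\partial\rho_\zeta(Y(\zeta))\,X(\zeta)+Z$. Then $|Z|\le C$ and $|\partial\rho_{\zeta_t}(Z)|\le Ct$, so $|Z|_{\omega,\zeta_t}\le Ct^{-1/2}$. By \eqref{eq:schwarz} and \eqref{eq:julia}, $(Yu)(\zeta_t)$ is bounded by $Ca_u(\zeta)$ and tends to $a_u u^*\,\partial\rho(Y)$. Dominated convergence and $u^*k=\sigma$ prove \eqref{eq:variation}.
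\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:B}]
Consider the two families
\[
 \Lambda_\xi f=df_x(v),\quad\xi=(x,v),\ v\ne0;\qquad
 \Lambda_\xi f=f(x)-f(y),\quad\xi=(x,y),\ x\ne y .
\]
In both cases $\Lambda_\xi1=0$. The norms are $\gamma(x;v)$ and $2\tanh(c_D(x,y)/2)$, respectively.

The derivative of $\xi\mapsto\Lambda_\xi f$ in a direction $(h,h')$ is $\Lambda_\xi(Yf)$ for an affine field $Y$ that does not depend on $f$. In the first case take $Y(x)=h$ and $dY(v)=h'$; in the second take $Y(x)=h$ and $Y(y)=h'$. By Theorem~\ref{thm:C}(iii), applied with one fixed extremal measure, this derivative is the same for all functions extremal at $\xi$.

Let $\xi_j\to\xi$, and let $u_j$ and $u$ be extremal at $\xi_j$ and $\xi$. Then
\[
 \Re(\Lambda_{\xi_j}-\Lambda_\xi)u\le\|\Lambda_{\xi_j}\|-\|\Lambda_\xi\|\le\Re(\Lambda_{\xi_j}-\Lambda_\xi)u_j .
\]
Every subsequence of $(u_j)$ has a locally uniform limit point, and it is extremal at $\xi$. The two outer terms thus have the same first-order expansion. So $\|\Lambda_\xi\|$ is differentiable, with derivative $\Re\Lambda_\xi(Yu)$. The same compactness shows that the derivative is continuous.
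\end{proof}

\section{The entropy formula and the window}\label{sec:rate}
Normalize $\gamma(x;v)=1$, and let $u$ be extremal for $f\mapsto df_x(v)$. By the Schwarz--Pick lemma $u(x)=0$, so $D_p\ge1$. The constant function and the submean inequality give $1\le E_p(x)^p\le C$. Hence
\[
 p\log(B_p/\gamma)=p\log D_p+O(1).
\]
A measure $k$ that represents the jet represents the interior functional $f\mapsto df_x(v)+k(\partial D)f(x)$. So Section~\ref{sec:inward} applies, uniformly for $\|k\|\le2$. Proposition~\ref{prop:pairs} for $u$, with $t\to0$, shows that $\|k\|\ge1$. Call $k$ \emph{$\eps$-admissible} if it represents the jet and $\|k\|\le1+\eps$, and write $\sigma=|k|/\|k\|$.

\begin{lemma}[Entropy bounds]\label{lem:entropy}
$\log(1/\eps)-C\le\mathcal H(\eps)\le\bigl(\frac{n+1}2+o(1)\bigr)\log(1/\eps)$.
\end{lemma}
\begin{proof}
An extremal measure is $\eps$-admissible and gives mass at most $C\eps$ to each cell, by Theorem~\ref{thm:C}(ii). This proves the lower bound.

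If $k$ is $\eps$-admissible, Proposition~\ref{prop:pairs} for $u$ gives $\sum_Q\sigma(Q)U_Q\le C\eps$, with $U_Q$ as in \eqref{eq:cells}. By Gibbs' and Jensen's inequalities,
\[
 H_\eps(\sigma)\le\log\sum_Q(\eps/U_Q)^s+s\sum_Q\sigma(Q)\log(U_Q/\eps)
 \le\Bigl(\frac{n+1}2+\theta\Bigr)\log\frac1\eps+C_\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i) and (ii)]
Write $p'=p/(p-1)$ and $\nu=n+1+\alpha$.

\emph{The upper bound.} Put $\eps=1/p$ and let $k$ be $\eps$-admissible. Choose $f$ with $f(x)=0$, $\|f\|_{L^p(\mu)}\le1$ and $df_x(v)=D_p$. The submean inequality on $P_z$ gives
\[
 |f(z)|^p\le C\delta(z)^{-\nu}\int_{P_z}|f|^p\,d\mu .
\]
This has two consequences. First, $|f|<M_p=(Cp^\nu)^{1/p}$ on $D^\eps$. Second, the numbers $f_Q=\sup_{\zeta\in Q}|f(\zeta_\eps)|$ satisfy $\sum_Qf_Q^p\le Cp^\nu$, by bounded overlap.

Apply Proposition~\ref{prop:pairs} to $f/M_p$ with $t=\eps$. Here $\eta\le C(\log p)/p$, so $\eta\log p$ is bounded. With H\"older's inequality we obtain
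\[
 D_p-\frac Cp\le\|k\|\sum_Q\sigma(Q)f_Q\le\Bigl(1+\frac1p\Bigr)\Bigl(\sum_Q\sigma(Q)^{p'}\Bigr)^{1/p'}(Cp^\nu)^{1/p}.
\]
Put $l_Q=-\log\sigma(Q)$. There are $O(p^n)$ cells, so $\sum\sigma(Q)l_Q^2\le C(\log p)^2$. From $\log y\le y-1$ and $e^{-y}\le1-y+y^2/2$ for $y\ge0$, it follows that
\[
 (p-1)\log\sum_Q\sigma(Q)e^{-l_Q/(p-1)}\le-H_\eps(\sigma)+C(\log p)^2/p .
\]
Since $D_p\ge1$, we conclude that $p\log D_p\le\nu\log p-H_\eps(\sigma)+C$. Optimizing over $k$ proves the upper bound in (i). By Lemma~\ref{lem:entropy}, $p\log D_p\le(n+\alpha)\log p+C$.

\emph{The lower bound.} By the last estimate we can fix $C_0$ such that $D_p\le1+\eps$, where now $\eps=C_0(\log p)/p$. The Hahn--Banach theorem gives $\phi\in L^{p'}(\mu)$ of norm $D_p$ such that $\int g\phi\,d\mu=dg_x(v)$ for all holomorphic $g\in L^p(\mu)$ with $g(x)=0$.

Put $b=\|\phi\|_{L^1(\mu)}$ and $d\pi=|\phi|\,d\mu/b$. Taking $g=u$ shows $b\int|u|\,d\pi\ge1$, so $1\le b\le1+\eps$. Hopf's lemma gives $1-|u|\ge c\delta$, and therefore
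\begin{equation}\label{eq:depth}
 \int\delta\,d\pi\le C\eps .
\end{equation}

Let $\mathfrak h_z$ be harmonic measure of $D\subset\R^{2n}$ at $z$. Put
\[
 k=\int\mathfrak h_z\,\phi(z)\,d\mu(z),\qquad\pi'=\int\mathfrak h_z\,d\pi(z).
\]
Then $k$ represents the jet, $|k|\le b\pi'$, and $1\le\|k\|\le b$. So $k$ is $\eps$-admissible, and $\pi'=(1-\vartheta)\sigma+\vartheta\sigma'$ for a probability measure $\sigma'$ and some $\vartheta\in[0,\eps]$. Hence
\begin{equation}\label{eq:mixture}
 H_\eps(\pi')\le H_\eps(\sigma)+\eps\log\#\mathcal Q_\eps+\log2\le\mathcal H(\eps)+C .
\end{equation}

For every bounded real function $F$ on $D$, the inequalities of Jensen and H\"older give
\[
 b\exp\Bigl(\frac1p\int F\,d\pi\Bigr)\le\int e^{F/p}|\phi|\,d\mu\le D_p\Bigl(\int e^Fd\mu\Bigr)^{1/p}.
\]
Thus $p\log D_p\ge\int F\,d\pi-\log\int e^Fd\mu$. With $\operatorname{dist}$ the Euclidean distance, choose
\[
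 e^{F(z)}=\sum_{Q\in\mathcal Q_\eps}\pi'(Q)\bigl(1+\operatorname{dist}(z,Q)/\eps\bigr)^{-\nu-1}.
\]
For $R\ge1$, the points of $D$ with $\operatorname{dist}(z,Q)\le R\eps$ lie in a box of size $CR\eps$. So $\int e^Fd\mu\le C\eps^\nu$. On the other hand, for $\zeta\in Q$,
\[
 F(z)\ge\log\pi'(Q)-(\nu+1)\bigl(|z-\zeta|/\eps\bigr)^{1/2}.
\]
The Poisson kernel of $D$ is at most $C\delta(z)|z-\zeta|^{-2n}$, whence $\int|z-\zeta|^{1/2}d\mathfrak h_z(\zeta)\le C\delta(z)^{1/2}$. Integrating against $d\mathfrak h_z(\zeta)\,d\pi(z)$ and using \eqref{eq:depth}, we get $\int F\,d\pi\ge-H_\eps(\pi')-C$. With \eqref{eq:mixture} this proves $p\log D_p\ge\Theta(\eps)-C$.

As the real parameter $p$ tends to infinity, both $1/p$ and $C_0(\log p)/p$ run through all small scales, and both have logarithm $-(1+o(1))\log p$. The formulas for $N_\pm$ follow, and (ii) follows from Lemma~\ref{lem:entropy}.
\end{proof}

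\section{Examples and remaining questions}\label{sec:examples}

\begin{example}[Failure of $C^2$ regularity]\label{ex:C2}
The domain $\{|z_1|^4+14|z_1z_2|^2+|z_2|^4<1\}$ is strongly pseudoconvex, since $(z_1^2,z_1z_2,z_2^2)$ is an immersion off the origin. It is balanced, so $\gamma(0;\cdot)$ is the supremum of the moduli of the linear forms dominated by its Minkowski functional. At $(1+b,1-b)$, $b\in\R$, this functional equals
\[
 h(b)=2\bigl(\tfrac34+(b^2-\tfrac12)^2\bigr)^{1/4}.
\]
The function $h$ has nondegenerate global minima at $\pm b_0=\pm2^{-1/2}$ and grows linearly. Its tangent lines at $b_0$, and at points slightly to the right of $b_0$, are therefore bounded in modulus by $h$ on $\R$. By torus invariance they define dominated linear forms.

Since $\gamma(0;(1+b,1-b))$ is convex in $b$ and at most $h(b)$, it is constant on $[-b_0,b_0]$ and equal to $h$ just to the right of $b_0$. So it is not $C^2$. This completes the proof of Theorem~\ref{thm:B}.
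\end{example}

The other examples adapt the twisted quadratic term of~\cite{Cho}. Let $n\ge2$, write $(z,w)\in\C\times\C^{n-1}$, and put $\mathcal Z=\{|z|\le1,\ |w|\le2\}$. Let $\chi$ be smooth and convex, zero exactly on $(-\infty,1]$, with $\chi(4)>1$. For a smooth function $h\ge0$ and a small $\eta>0$ put
\[
 \rho=|z|^2-1+\tfrac1{100}\Bigl(|w|^2-\Re\bigl(\bar z^4\textstyle\sum_jw_j^2\bigr)\Bigr)+\chi(|w|^2)+\eta h,\qquad
 D_h=\{\rho<0\}\cap\mathcal Z .
\]
For $\eta=0$ the Levi form of $\rho$ on $\mathcal Z$ is at least $|dz|^2-\frac{16}{100}|dz||dw|+\frac1{100}|dw|^2$, which is positive definite, and the radial derivative of $\rho$ is positive off the origin. Also $\rho\ge0$ on $\partial\mathcal Z$. So for small $\eta$, $D_h\subset\Delta\times\C^{n-1}$ is a smooth, star-shaped, strongly pseudoconvex domain, and
\[
 \overline{D_h}\cap\{|z|=1\}=\{(\tau,\tau^2\xi):|\tau|=1,\ \xi\in\R^{n-1},\ |\xi|\le1\}\cap\{h=0\}.
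\]
Its closure is polynomially convex, being a plurisubharmonic sublevel set in the convex set $\mathcal Z$. By dilation and the Oka--Weil theorem, polynomials are dense in $A(D_h)$. We use the jet $(0;e_z)$, where $e_z=(1,0)$, and write $dm$ for normalized arclength on $\partial\Delta$.

\begin{example}[Sharpness of the window and of the dimension bounds]\label{ex:window}
Let $h=\sum_j(\Re\bar z^2w_j)^{2m_j}$ with $m_j\in\{1,2,\dots,\infty\}$, a term being omitted when $m_j=\infty$. The domain contains $\Delta\times\{0\}$, so $\gamma(0;e_z)=1$. It is invariant under $(z,w)\mapsto(e^{i\theta}z,e^{2i\theta}w)$, and the only monomials of weight $0$ and $1$ are $1$ and $z$. For normalized volume, averaging over this action gives $B_p(0;e_z)=1/\|z\|_{L^p}$.

Put $s=1-|z|^2$ and $w=(z/|z|)^2(\xi+i\upsilon)$ with $\xi,\upsilon$ real. The fiber over $z$ is given by
\[
 \tfrac1{100}(1-|z|^4)|\xi|^2+\tfrac1{100}(1+|z|^4)|\upsilon|^2+\chi(|w|^2)+\eta\sum_j(|z|^2\xi_j)^{2m_j}<s .
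\]
The first term is at most $s/2$. So for small $s$ the fiber has volume $\asymp s^e$, where $e=\frac{n-1}2+\sum_j\frac1{2m_j}$, and $\|z\|_{L^p}^p\asymp p^{-1-e}$. By Theorem~\ref{thm:A}(i), $N_\pm-\alpha$ does not depend on $\mu$. Hence
\[
 N_-=N_+=\frac{n+1}2+\alpha+\sum_{j=1}^{n-1}\frac1{2m_j}.
\]
The choices $m_j\equiv1$ and $m_j\equiv\infty$ prove Theorem~\ref{thm:A}(iii); for $n=1$ the endpoints coincide.

For $h=0$, each disc $\tau\mapsto(\tau,\tau^2\xi)$ with $|\xi|\le1$ lies in $D_0$ and has derivative $e_z$ at $0$. So for every probability measure $\varsigma$ on the unit ball of $\R^{n-1}$, the image of $\bar\tau\,dm(\tau)\,d\varsigma(\xi)$ is extremal. A point mass gives dimension $1$. Lebesgue measure gives Euclidean dimension $n$ and $d$-dimension $(n+1)/2$.
\end{example}

The last example uses Wermer's sums of square roots~\cite{Wer}. It shows that measures cannot be replaced by Riemann surfaces in Theorem~\ref{thm:C}.

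\begin{proposition}[No extremal curve]\label{prop:wermer}
There is a smooth strongly pseudoconvex domain in $\C^2$ and a jet for which no extremal measure is carried by an analytic curve defined near the closure of the domain.
\end{proposition}
\begin{proof}
For a sequence of signs $\mathbf e=(e_j)$ and $|\tau|=1$ put
\[
 \xi_{\mathbf e}(\tau)=\sum_{j\ge1}e_j10^{-j}|\tau-2^{-j}| .
\]
The modulus of each term exceeds the sum of the moduli of all later terms. So $(\tau,\mathbf e)\mapsto(\tau,\tau^2\xi_{\mathbf e}(\tau))$ is a homeomorphism onto a compact set $E$. Take a smooth $h\ge0$ with zero set $E$. Then $\overline{D_h}\cap\{|z|=1\}=E$.

With independent fair signs, the mean of $\xi_{\mathbf e}(\tau)^l$ is zero for odd $l$, and is a trigonometric polynomial of degree at most $l/2$ for even $l$. Testing on monomials shows that $\bar\tau$ times the resulting probability measure on $E$ represents $f\mapsto f_z(0)$. Hence $\gamma(0;e_z)=1$ and $u=z$ is extremal.

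Now let $k$ be any extremal measure. By Section~\ref{sec:measures}, $\sigma=zk$ is a probability measure on $E$ that represents evaluation at $0$. Its projection to the circle is therefore $dm$. Let $\sigma_\tau$ be the conditional distribution of $\xi=\bar\tau^2w$. Its moments $r_l(\tau)$ are real, and $\int\tau^{i+2l}r_l\,dm=0$ for $i\ge0$ and $l\ge1$. So they are trigonometric polynomials.

Suppose $\sigma$ is carried by an analytic curve. Then $\sigma_\tau$ has finite support for almost every $\tau$. So some Hankel determinant $\det(r_{i+j})_{0\le i,j\le J}$ vanishes on a set of positive measure, hence identically. For the least such $J$, almost every $\sigma_\tau$ has exactly $J$ atoms. They are the zeros of its $J$th orthogonal polynomial, whose coefficients are rational in $\tau$.

On a small arc in the upper half-plane, one of these zeros is a continuous algebraic function. Its graph lies in the closed set $E$, so by connectedness it equals one $\xi_{\mathbf e}$. But $\xi_{\mathbf e}$ continues to the upper half-disc as
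\[
 \sum_je_j10^{-j}\sqrt{(\tau-2^{-j})(1-2^{-j}\tau)/\tau},
\]
which has a branch point at every $2^{-j}$. An algebraic function has only finitely many.
\end{proof}

Two questions are left open. Theorem~\ref{thm:A} shows that the coefficient exists exactly when $\underline{\mathfrak d}=\overline{\mathfrak d}$, and we have not decided whether this always holds. Theorem~\ref{thm:B} gives no modulus of continuity for the derivative. The best conclusion compatible with Example~\ref{ex:C2} would be that $\gamma$ is locally $C^{1,1}$, and we do not know whether it is.

\begin{thebibliography}{Wer}
\footnotesize
\bibitem[Ahl]{Ahl} L.~V. Ahlfors, \emph{Bounded analytic functions}, Duke Math. J. 14 (1947), 1--11.
\bibitem[AT]{AT} E. Amar and P.~J. Thomas, \emph{Finite interpolation with minimum uniform norm in $\C^n$}, arXiv:math/9712245.
\bibitem[BA]{BA} B. Berndtsson and M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), no.~3, 91--110.
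\bibitem[CZ]{CZ} B.-Y. Chen and L. Zhang, \emph{On the $p$-Bergman theory}, Adv. Math. 405 (2022), 108516.
\bibitem[Cho]{Cho} G. Cho, \emph{How the $p$-Bergman metric approaches the Carath\'eodory metric}, arXiv:2611.08616.
\bibitem[DS]{DS} T. Duchamp and E.~L. Stout, \emph{Maximum modulus sets}, Ann. Inst. Fourier 31 (1981), no.~3, 37--69.
\bibitem[For]{For} J.~E. Forn\ae ss, \emph{Embedding strictly pseudoconvex domains in convex domains}, Amer. J. Math. 98 (1976), 529--569.
\bibitem[Gar]{Gar} P.~R. Garabedian, \emph{Schwarz's lemma and the Szeg\H{o} kernel function}, Trans. Amer. Math. Soc. 67 (1949), 1--35.
\bibitem[Gra]{Gra} I. Graham, \emph{Boundary behavior of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains in $\C^n$ with smooth boundary}, Trans. Amer. Math. Soc. 207 (1975), 219--240.
\bibitem[GK]{GK} R.~E. Greene and S.~G. Krantz, \emph{Stability of the Carath\'eodory and Kobayashi metrics and applications to biholomorphic mappings}, Proc. Sympos. Pure Math. 41 (1984), 77--93.
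\bibitem[JP]{JP} M. Jarnicki and P. Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, 2nd ed., de Gruyter, 2013.
\bibitem[KR]{KR} A. Kor\'anyi and H.~M. Reimann, \emph{Quasiconformal mappings on the Heisenberg group}, Invent. Math. 80 (1985), 309--338.
\bibitem[LM]{LM} J.~M. Lee and R. Melrose, \emph{Boundary behaviour of the complex Monge--Amp\`ere equation}, Acta Math. 148 (1982), 159--192.
\bibitem[Lem]{Lem} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.
\bibitem[Pom]{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem[Rud]{Rud} W. Rudin, \emph{Peak-interpolation sets of class $C^1$}, Pacific J. Math. 75 (1978), 267--279.
\bibitem[Sui]{Sui} N. Suita, \emph{On a metric induced by analytic capacity}, K\=odai Math. Sem. Rep. 25 (1973), 215--218.
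\bibitem[Wer]{Wer} J. Wermer, \emph{Polynomially convex hulls and analyticity}, Ark. Mat. 20 (1982), 129--135.
\end{thebibliography}
\end{document}
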